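\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\sg}{\sigma}
\newcommand{\Dl}{\Delta}
\newcommand{\bt}{\beta}
\newcommand{\lm}{\lambda}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\Wb}{\overline W}
\DeclareMathOperator{\var}{var}

\title[Quenched perturbation formulae without uniformity]{Quenched perturbation formulae and extreme value laws without uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
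\begin{abstract}
We study random dynamical systems with small random holes and arbitrary invertible ergodic driving. Atnip, Froyland, Gonz\'alez-Tokman and Vaienti proved a first-order formula for the Lyapunov multipliers, assuming a spectral decomposition of the open cocycle, and a quenched Gumbel law, assuming also that all bounds are uniform over the fibres. We prove the Gumbel law with no uniformity and no spectral hypothesis on the open cocycle. It suffices that correlations of the closed system be summable on almost every fibre and that the rescaled hole sizes have an integrable bound. Every non-summable rate and every non-integrable bound admits a counterexample. We obtain the formula for the multipliers from a finite-time positivity condition. The corresponding formula for the escape rate is false in this generality. We bound its defect from both sides and find the sharp tail condition, $o(n^{-2})$, under which the defect vanishes. The results apply to interval maps that expand only on average, and for these we compute the extremal index for holes with arbitrary random centres.
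\end{abstract}
\maketitle

\section{Introduction}

When a small hole $H$ is cut in the phase space of an expanding map, the leading eigenvalue of the transfer operator drops by $\theta\mu(H)+o(\mu(H))$. The extremal index $\theta$ accounts for orbits that revisit $H$ quickly. This formula is due to Keller and Liverani \cite{KL09}, and Keller \cite{K12} used it to derive extreme value laws. Both arguments rest on a spectral gap for the open operators, which is supplied by the stability theorem of \cite{KL99}.

Atnip, Froyland, Gonz\'alez-Tokman and Vaienti \cite{AFGTV} (see also \cite{Memoir}) extended this programme to cocycles $T^n_\om=T_{\sg^{n-1}\om}\circ\dots\circ T_\om$ over an invertible ergodic system $(\Om,m,\sg)$. Their first-order formula \cite[Theorem A, Corollary A]{AFGTV} assumes a spectral decomposition of the open cocycle. Their Gumbel law \cite[Theorem B]{AFGTV} also needs bounds, uniform in $\om$, on the weights, the densities, the rate of decay and the sizes of the holes. The closed theory has no such restriction: it covers maps that expand only on average \cite{Buzzi,RWCS}. In this paper we determine which of the small-hole results extend to that generality.

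Let $\mu_\om$ be equivariant probability measures, let $P_\om$ be the transfer operator with respect to them, and let $P_{\om,N}f=P_\om(f\ind_{H_{\om,N}^c})$ be the operator with hole $H_{\om,N}$. Our hypotheses, stated in Section~\ref{sec:setup}, are the following.
\begin{itemize}
\item[(S)] The function $\sup_N N\mu_\om(H_{\om,N})$ is integrable.
\item[(D)] On almost every fibre, the closed system has summable decay of correlations against $L^1$ for the holes and their finite intersections along orbits. The constants and the rate may depend on $\om$ in any way.
\end{itemize}
Some results also use a backward form (D$^-$) of (D). All our formulae involve
\[
a_{\om,N}=\mu_\om\big(x\in H_{\om,N}:\ T^j_\om x\notin H_{\sg^j\om,N}\text{ for }1\le j\le\sqrt N\big).
\]
We write (Q) for the additional assumption that the limit $t_\om=\lim_N N\mu_\om(H_{\om,N})$ and the return probabilities defining the extremal index $\theta_\om$ of \cite{AFGTV} exist. In that case $N\int a_{\om,N}\,dm\to\Theta:=\int t_\om\theta_\om\,dm$.

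\subsection{Quenched perturbations of transfer operator cocycles}
We replace the spectral decomposition by the existence of a \emph{regeneration set}. Roughly, this is a set of fibres of positive measure on which the density of survivors stays bounded below for a time of order $N$ (Definition~\ref{def:regen}).
\begin{quote}
\textbf{Theorem A.} Assume (S) and (D), and that a regeneration set exists. For $m$-a.e.\ $\om$,
\[
P^n_{\om,N}\ind=\big(1-a_{\om,N}+o(1/N)\big)P^{n-1}_{\sg\om,N}\ind,
\]
uniformly on the fibre and uniformly in $n\ge N$. Hence the multipliers of every equivariant family of positive normalised functionals are $1-a_{\om,N}+o(1/N)$.
\end{quote}
This is Theorem~\ref{thm:A}. Proposition~\ref{prop:dens} treats the multipliers of equivariant densities, which is the normalisation of \cite[Corollary A]{AFGTV}, again without a spectral decomposition.

It is natural to expect that the escape rate $R_N$ is then $\int a_{\om,N}\,dm+o(1/N)$. This is false, and the next result (Theorem~\ref{thm:B}) says when it is true.
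\begin{quote}
\textbf{Theorem B.} Assume (S), (D) and (D$^-$). Then $R_N\ge\int a_{\om,N}\,dm-o(1/N)$. Equality up to $o(1/N)$ holds if the holes absorb only a fixed fraction $z<1$ of the mass that enters them. For fully absorbing holes with $N\mu_\om(H_{\om,N})$ bounded above and $P_{\om,N}\ind$ bounded below, equality holds if the return time $\rho$ to a regeneration set $G$ satisfies
\[
m(G\cap\{\rho>n\})=o(n^{-2}).
\]
There is a family of piecewise linear examples in which this condition is also necessary.
\end{quote}
In \cite[Corollary A]{AFGTV} the escape rate formula is derived from an assumed integrable bound on the difference quotients of the multipliers. For a single map, proofs without spectral theory were given in \cite{FFT15,DHY}.

\subsection{Quenched extreme value theory}
Let $X_{\om,n,N}$ be the set of points that avoid the holes at times $0,\dots,n$. If $H_{\om,N}=\{h_\om>z_{\om,N}\}$, this is the event that the observations $h_{\sg^j\om}\circ T^j_\om$ stay below their thresholds.
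\begin{quote}
\textbf{Theorem C.} Assume (S) and (D). For $m$-a.e.\ $\om$,
\[
\mu_\om(X_{\om,N-1,N})-\exp\Big(-\sum_{j<N}a_{\sg^j\om,N}\Big)\longrightarrow0 .
\]
If (Q) holds too, then $\mu_\om(X_{\om,N-1,N})\to\exp\big(-\int t_\om\theta_\om\,dm\big)$.
\end{quote}
The first statement gives a necessary and sufficient condition for a limit law to exist. Theorem~\ref{thm:C} is a stronger version, which also yields hitting time statistics and compound Poisson limits. Proposition~\ref{prop:primes} shows separately that \cite[Theorem B]{AFGTV} holds under the non-uniform conditions (C1)--(C8) of that paper.

Earlier quenched laws include \cite{RSV,FFV,CS}. Compound Poisson limits were proved in \cite{CP} under uniform spectral hypotheses, and in \cite{AHV} under uniform quenched and annealed decay of correlations. The closest non-uniform result is due to Auer \cite{Auer}. He proves a Poisson limit theorem with no integrability assumption on the random constant in the mixing estimate. His theorem concerns balls with a non-random centre, and assumes stretched exponential mixing, uniformly smooth maps, uniformly bounded densities and aperiodicity. Theorem C needs none of these assumptions and allows clustering. On the other hand, \cite{AHV,Auer} work with forms of mixing that do not imply (D), and \cite{Auer} covers invertible maps.

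Our proofs use the sets of points that do not return quickly, as in \cite{OBrien,FFT12}, and a comparison of return and hitting probabilities in the spirit of \cite{HSV}. We make this comparison on one fibre at a time. Its error is never more than twice the measure of the hole, so Maker's ergodic theorem \cite{Maker} can sum the errors without any information on their dependence on $\om$. Theorems A and B need relative errors over unbounded times. We obtain these by averaging over the visits to a regeneration set.

\subsection{Interval maps and examples}
In Section~\ref{sec:interval} we verify our hypotheses for the finitely branched systems of \cite{RWCS}. For absolutely continuous measures we also show that (Q) holds for arbitrary random centres, and we give a closed formula for $\Theta$. Section~\ref{sec:examples} contains the counterexamples. We do not treat the abstract operator cocycles of \cite[Section 2]{AFGTV}, and we do not construct equilibrium states for the open system.

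\section{Random open systems}\label{sec:setup}

Let $\sg$ be an invertible ergodic measure-preserving map of a probability space $(\Om,\mathcal F,m)$. Let $X$ be a Polish space and $\mathcal J\subset\Om\times X$ a measurable set with fibres $\mathcal J_\om$. We are given maps $T_\om:\mathcal J_\om\to\mathcal J_{\sg\om}$ with measurable skew product, and a random probability measure $\{\mu_\om\}$ on $\mathcal J$ with $(T_\om)_*\mu_\om=\mu_{\sg\om}$. Norms, infima and inequalities on a fibre are understood modulo its measure.

Define $P_\om$ by $\mu_{\sg\om}(g\,P_\om f)=\mu_\om(f\cdot g\circ T_\om)$. It is positive, fixes $\ind$, and contracts $L^1$ and $L^\infty$. If $\mu_\om=\varphi_\om\nu_\om$, where $\nu_\om$ is conformal for a weighted transfer operator $\cL_\om$ and $\cL_\om\varphi_\om=\Lambda_\om\varphi_{\sg\om}$, then $P_\om f=\cL_\om(f\varphi_\om)/(\Lambda_\om\varphi_{\sg\om})$.

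Let $N$ run through an infinite set of positive integers, and let $v_N:\mathcal J\to[0,1]$ be measurable. Put
\[
P_{\om,N}f=P_\om\big((1-v_{\om,N})f\big),\qquad \Dl_{\om,N}=\mu_\om(v_{\om,N}).
\]
Holes correspond to $v_{\om,N}=\ind_{H_{\om,N}}$, and then $\mu_{\sg^n\om}(P^n_{\om,N}\ind)=\mu_\om(X_{\om,n-1,N})$. They need not be nested.

When $\om$ is fixed, we write a subscript $j$ for $\sg^j\om$, and we drop $N$ except in $P_{j,N}$. We put $\hat v_j=v_j\circ T^j_\om$ and, for $K\ge0$ and finite $A\subset\{1,2,\dots\}$,
\[
v^A=v_0\prod_{j\in A}\hat v_j,\qquad u^{(K)}=v_0\prod_{j=1}^K(1-\hat v_j),\qquad a^{(K)}_{\om,N}=\mu_\om(u^{(K)}).
\]
Set $a_{\om,N}=a_{\om,N}^{(\lfloor\sqrt N\rfloor)}$, and
\[
\bt^{(K)}_\om(n)=\sum_{A\subset\{1,\dots,K\}}\sup_N\|P^n_\om v^A-\mu_\om(v^A)\|_\infty,\qquad \bt_\om=\bt^{(0)}_\om .
\]
Our conditions, each required for $m$-a.e.\ $\om$, are as follows.
\begin{itemize}
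\item[(S)] There is $W\in L^1(m)$, $W\ge1$, with $N\Dl_{\om,N}\le W_\om$ for all $N$. We put $\Wb=\int W\,dm$.
\item[(D)] $\sum_n\bt^{(K)}_\om(n)<\infty$ for every $K\ge0$.
\item[(D$^-$)] $\sum_n\bt_{\sg^{-n}\om}(n)<\infty$.
\item[(Q)] $\lim_N Na^{(K)}_{\om,N}$ exists for every $K\ge0$.
\end{itemize}

\begin{remark}\label{rem:banach}
Suppose that $P_\om$ and $P_{\om,N}$ act between normed spaces $\cB_\om\subset L^\infty(\mu_\om)$ containing $\ind$, with norms bounded in $N$, and that
\[
\|P^n_\om f-\mu_\om(f)\|_\infty\le\alpha_\om(n)\|f\|_{\cB_\om},\qquad \sum_n\alpha_\om(n)<\infty .
\]
Then (D) holds. Indeed, $P^{K+1}_\om v^A$ is obtained from $\ind$ by applying $K+1$ operators of the form $P_j$ or $P_j-P_{j,N}$, so its norm is bounded in $N$. Thus the summable decay in condition (C4$'$) of \cite{AFGTV} is needed only for the closed system, and only fibre by fibre.
\end{remark}

For $j\le n$, let $f_{j,n}=P^{n-j}_{j,N}\ind$, a function on the fibre over $\sg^n\om$. Since $f_{j+1,n}-f_{j,n}=P^{n-j-1}_{j+1,N}P_jv_j$, we have
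\begin{equation}\label{eq:basic}
0\le f_{j+1,n}-f_{j,n}\le P^{n-j}_jv_j\le\Dl_j+\bt_j(n-j)\qquad(j<n).
\end{equation}

Each $\bt^{(K)}_\om(n)$ is non-increasing in $n$, so (D) gives $n\bt^{(K)}_\om(n)\to0$. If $0\le h\in L^1(m)$, then $h_1+\dots+h_n=O(n)$ a.e., and summation by parts gives
\begin{equation}\label{eq:abel}
\sum_j\bt_\om(j)\,h_{\sg^j\om}<\infty\quad\text{for $m$-a.e.\ }\om.
\end{equation}
We use the following form of Maker's theorem \cite{Maker}.

\begin{lemma}\label{lem:maker}
If $0\le e_N\le V\in L^1(m)$, then for $m$-a.e.\ $\om$ and all $L>0$,
\[
\limsup_N\frac1N\sum_{0\le j<LN}e_N(\sg^j\om)\le L\int\limsup_Ne_N\,dm .
\]
\end{lemma}
\begin{proof}
Apply Birkhoff's theorem to $\sup_{N\ge M}e_N$, and let $M\to\infty$ using dominated convergence.
\end{proof}

\subsection{The extremal index}
Assume (S) and (D). Put $\kappa_K(\om)=\sum_{j>K}\bt_0(j)W_j$, which tends to $0$ as $K\to\infty$ by \eqref{eq:abel}. For $K\le\sqrt N$,
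\[
0\le a^{(K)}-a\le\sum_{K<j\le\sqrt N}\mu_j(v_jP^j_0v_0)\le\sum_{K<j\le\sqrt N}(\Dl_0+\bt_0(j))\Dl_j .
\]
Hence
\begin{equation}\label{eq:aK}
\limsup_NN|a^{(K)}_{\om,N}-a_{\om,N}|\le\kappa_K(\om).
\end{equation}
The return probabilities $\hat q^{(k)}_{\om,N}$ of \cite{AFGTV} are given by
\begin{equation}\label{eq:q}
\Dl_{\om,N}\,\hat q^{(k)}_{\om,N}=\mu_0\big(v_0(f_{-k,0}-f_{-k-1,0})\big)=a^{(k)}_{\sg^{-k-1}\om,N}-a^{(k+1)}_{\sg^{-k-1}\om,N}.
\end{equation}
So (Q) says exactly that $t_\om=\lim_NN\Dl_{\om,N}$ exists and that the limits $\hat q^{(k)}_\om=\lim_N\hat q^{(k)}_{\om,N}$ exist where $t_\om>0$. The latter is condition (C8) of \cite{AFGTV}. Put $\hat q^{(k)}_\om=0$ where $t_\om=0$, and $\theta_\om=1-\sum_{k\ge0}\hat q^{(k)}_\om\in[0,1]$. Under (Q), equations \eqref{eq:aK} and \eqref{eq:q} give
\begin{equation}\label{eq:theta}
Na_{\om,N}\to\vartheta_\om:=t_\om-\sum_{k\ge0}(t\,\hat q^{(k)})_{\sg^{k+1}\om},\qquad \Theta:=\int\vartheta\,dm=\int t\,\theta\,dm .
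\end{equation}

\subsection{Regeneration sets}
Given $G\subset\Om$ and $c\in(0,1)$, call a pair of times $j<k$ \emph{admissible} if $\sg^k\om\in G$ and $\sum_{j\le i<k}W_i\le cN$. This forces $k-j\le N$.

\begin{definition}\label{def:regen}
A set $G$ with $m(G)>0$ is a \emph{regeneration set} if there are $c\in(0,1)$, $N_0$ and finite numbers $\tau(K)\to0$ such that:
\begin{itemize}
\item[(G1)] $\sum_{n>K}\bt_{\sg^{-n}\om}(n)\le\tau(K)$ for all $\om\in G$ and $K\ge0$;
\item[(G2)] $f_{j,k}\ge c$ whenever $N\ge N_0$ and $(j,k)$ is admissible.
\end{itemize}
\end{definition}

Condition (G1) and the invariance of $m$ give
\begin{equation}\label{eq:gamma}
\gamma_\om:=\sum_{n\ge1}\ind_G(\sg^n\om)\bt_\om(n)\in L^1(m),\qquad\int\gamma\,dm\le\tau(0).
\end{equation}

\begin{lemma}\label{lem:regen}
Assume (S) and (D$^-$). A regeneration set exists if
\begin{equation}\label{eq:R}
\inf_{k\ge1}\ \liminf_N\ \inf f_{-k,0}>0
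\end{equation}
on a set of $\om$ of positive measure. This is the case if $v_N\le z<1$ for all $N$.
\end{lemma}
\begin{proof}
By Egorov's theorem there is a set of positive measure on which (G1) holds and the left side of \eqref{eq:R} is at least some $4c>0$. Choose $K$ with $\tau(K)\le c$. Then choose $N_0$ and a subset $G$ of positive measure on which $f_{-K,0}\ge3c$ for all $N\ge N_0$. Let $\om\in G$ and let $(-n,0)$ be admissible. If $n\le K$, then $f_{-n,0}\ge f_{-K,0}$. If $n>K$, then \eqref{eq:basic} gives $f_{-n,0}\ge3c-c-\tau(K)\ge c$.

If $v_N\le z<1$, then $1-v_N\ge e^{-v_N/(1-z)}$. Jensen's inequality for the Markov operator $P^k_{-k}$ and \eqref{eq:basic} give
\begin{equation}\label{eq:jensen}
f_{-k,0}\ge\exp\Big(-\frac1{1-z}\sum_{j=1}^k\big(\Dl_{-j}+\bt_{-j}(j)\big)\Big),
\end{equation}
and \eqref{eq:R} follows.
\end{proof}

\section{Fibrewise perturbation estimates}

Assume (S) and (D) throughout this section. For $n\ge1$ we study the error
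\[
D_n=D_{\om,N,n}=(1-a_{\om,N})f_{1,n}-f_{0,n}.
\]
We have $D_{n+1}=P_{n,N}D_n$. Thus $\|D_n\|_1$ is non-increasing in $n$, and $\|D_n\|_1\le2\Dl_0$ by \eqref{eq:basic}.

\begin{lemma}\label{lem:key}
For $0\le K<k\le n$, the following holds pointwise:
\[
|D_n|\le|a^{(K)}-a|+\bt^{(K)}_0(k)+2\Dl_0\sum_{0<j<k}P^{n-j}_jv_j+\sum_{K<j<k}\bt_0(j)P^{n-j}_jv_j .
\]
\end{lemma}
\begin{proof}
Start from the identity $f_{1,n}-f_{0,n}=P^{n-k}_{k,N}P^k_0u^{(k-1)}$. We have $0\le u^{(K)}-u^{(k-1)}\le\sum_{K<j<k}v_0\hat v_j$. So replacing $u^{(k-1)}$ by $u^{(K)}$ changes the right side by at most
\[
\sum_{K<j<k}P^{n-j}_j(v_jP^j_0v_0)\le\sum_{K<j<k}(\Dl_0+\bt_0(j))P^{n-j}_jv_j .
\]
Expanding the product in $u^{(K)}$ shows that $|P^k_0u^{(K)}-a^{(K)}|\le\bt^{(K)}_0(k)$. Hence $P^{n-k}_{k,N}P^k_0u^{(K)}$ is within $\bt^{(K)}_0(k)$ of $a^{(K)}f_{k,n}$. By \eqref{eq:basic}, replacing $a^{(K)}f_{k,n}$ by $a^{(K)}f_{1,n}$ costs at most $\Dl_0\sum_{0<j<k}P^{n-j}_jv_j$. Finally, replace $a^{(K)}$ by $a$.
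\end{proof}

\begin{lemma}\label{lem:L1}
For $\delta>0$ and $m$-a.e.\ $\om$, we have $\limsup_NN\|D_{\lceil\delta N\rceil}\|_1\le2\delta\Wb W_\om$.
\end{lemma}
\begin{proof}
Integrate Lemma~\ref{lem:key} with $k=n=\lceil\delta N\rceil$. By \eqref{eq:aK}, Birkhoff's theorem and $N\bt^{(K)}_0(k)\to0$, the upper limit is at most $2\delta\Wb W_\om+2\kappa_K(\om)$. Let $K\to\infty$.
\end{proof}

In $L^\infty$ we cannot control a prescribed time $n$, but we can find a good one.

\begin{lemma}\label{lem:Linf}
Let $G$ have positive measure and satisfy (G1), and let $c\in(0,1)$. Put
\[
E_N(\om)=\min\{N\|D_n\|_\infty:(0,n)\text{ is admissible}\},
\]
with $\min\emptyset=\infty$. Then $E_N\to0$ almost everywhere.
\end{lemma}
\begin{proof}
Fix $K$ and $0<\delta<c/(2\Wb)$. Let $I_N=\{n\in(\delta N,2\delta N]:\sg^n\om\in G\}$. For large $N$, Birkhoff's theorem shows that $\#I_N\ge m(G)\delta N/2$ and that $(0,n)$ is admissible for all $n\in I_N$. For such $n$, apply Lemma~\ref{lem:key} with $k=n-K$. By (G1), $\sum_{j<k}\bt_j(n-j)\le\tau(K)$. Using \eqref{eq:basic} we get
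\begin{align*}
N\|D_n\|_\infty\le{}&N|a^{(K)}-a|+N\bt^{(K)}_0(n-K)+2W_0\Big(\frac1N\sum_{0<j<n}W_j+\tau(K)\Big)\\
&+\kappa_K+N\sum_{K<j<n}\bt_0(j)\bt_j(n-j).
\end{align*}
The average of the last term over $n\in I_N$ is at most $\frac2{m(G)\delta}\sum_{j>K}\bt_0(j)\gamma_j$. Therefore
\[
\limsup_NE_N\le2\kappa_K+4\delta\Wb W_0+2W_0\tau(K)+\frac2{m(G)\delta}\sum_{j>K}\bt_0(j)\gamma_j .
\]
The last series converges by \eqref{eq:abel} and \eqref{eq:gamma}. Let $K\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Quenched perturbation theorem and escape rate asymptotics}

\begin{theorem}\label{thm:A}
Assume (S) and (D), and that a regeneration set exists. For $m$-a.e.\ $\om$ there are $\eta_N(\om)\to0$ such that, for large $N$ and all $n\ge N$,
\begin{equation}\label{eq:A}
\big|P^n_{\om,N}\ind-(1-a_{\om,N})P^{n-1}_{\sg\om,N}\ind\big|\le\frac{\eta_N(\om)}N\,P^{n-1}_{\sg\om,N}\ind .
\end{equation}
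Let $\zeta_{\om,N}$ be positive linear functionals, defined on an invariant family of subspaces of $L^\infty(\mu_\om)$ containing $\ind$, with $\zeta_{\om,N}(\ind)=1$ and $\zeta_{\sg\om,N}\circ P_{\om,N}=\lm^*_{\om,N}\zeta_{\om,N}$, $\lm^*_{\om,N}>0$. Then
\[
\lm^*_{\om,N}=1-a_{\om,N}+o(1/N)\quad\text{for $m$-a.e.\ }\om.
\]
Under (Q), $N(1-\lm^*_{\om,N})\to\vartheta_\om$.
\end{theorem}
\begin{proof}
Let $k\le N$ attain the minimum defining $E_N(\om)$. By (G2), $f_{1,k}\ge f_{0,k}\ge c$, so $|D_k|\le\frac{E_N}{cN}f_{1,k}$. Applying the positive operator $P^{n-k}_{k,N}$ gives \eqref{eq:A} with $\eta_N=E_N/c$, and $\eta_N\to0$ by Lemma~\ref{lem:Linf}. Now apply $\zeta_{\sg^n\om,N}$ to \eqref{eq:A} and divide by $\lm^*_1\cdots\lm^*_{n-1}$.
\end{proof}

We turn to equivariant densities. In the setting of Remark~\ref{rem:banach}, the two bounds on $\psi$ below hold as soon as $\psi_{\om,N}$ is bounded in $\cB_\om$ and in $L^\infty$. These are bounds of the type (P4) in \cite{AFGTV}. No counterpart of the conditions (P3), (P7) and (P8) of that paper is assumed.

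\begin{proposition}\label{prop:dens}
Assume (D$^-$), that $0<\Dl_{\om,N}\to0$, and that the limits $\hat q^{(k)}_\om$ exist. Let $\psi_{\om,N}\ge0$ be measurable densities with $\mu_\om(\psi_{\om,N})=1$ and $P_{\om,N}\psi_{\om,N}=\lm_{\om,N}\psi_{\sg\om,N}$. Suppose that
\[
\sup_N\|\psi_{\om,N}\|_\infty<\infty,\qquad\lim_{n\to\infty}\sup_N\|P^n_\om\psi_{\om,N}-\ind\|_\infty=0 .
\]
Then $(1-\lm_{\om,N})/\Dl_{\om,N}\to1-\sum_k\hat q^{(k)}_\om$ for $m$-a.e.\ $\om$.
\end{proposition}
\begin{proof}
Choose a set $\Om'$ of positive measure on which the first supremum is at most a constant $M$ and the limit is uniform. Fix $K<k$ with $\sg^{-k}\om\in\Om'$. We have $P^k_{-k,N}\psi_{-k}=\lm_{-k}\cdots\lm_{-1}\psi_0$. The product of multipliers lies between $1-M\sum_{j=1}^k\Dl_{-j}$ and $1$, so it tends to $1$. Removing the holes at times $-k,\dots,-K-1$ changes $P^k_{-k,N}\psi_{-k}$ by at most $M\sum_{K<j\le k}(\Dl_{-j}+\bt_{-j}(j))$. The resulting function is within $\|P^{k-K}_{-k}\psi_{-k}-\ind\|_\infty$ of $f_{-K,0}$. Letting $N\to\infty$ and then $k\to\infty$ gives
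\[
\limsup_N\|\psi_0-f_{-K,0}\|_\infty\le M\sum_{j>K}\bt_{-j}(j).
\]
Now $1-\lm_0=\mu_0(v_0\psi_0)$, and $\mu_0(v_0f_{-K,0})=\Dl_0\big(1-\sum_{k<K}\hat q^{(k)}_{\om,N}\big)$ by \eqref{eq:q}. Divide by $\Dl_0$ and let $K\to\infty$.
\end{proof}

\subsection{Escape rate asymptotics}
Let $R^-_N$ and $R^+_N$ be the lower and upper limits of $-\frac1n\log\mu_{\sg^n\om}(P^n_{\om,N}\ind)$ as $n\to\infty$. They do not increase when $\om$ is replaced by $\sg\om$, so they are a.e.\ constant. Put $A_N=\int a_{\om,N}\,dm$. Under (S), (D) and (Q) we have $NA_N\to\Theta$.

For a regeneration set $G$, let $\rho$ be the first return time to $G$. For $\om\in G$ define
\[
W^G_\om=\sum_{0\le j<\rho}W_j,\qquad B^-_N=-\log\|f_{0,\rho}\|_\infty,\qquad B^+_N=-\log\inf f_{0,\rho},
\]
and let $G_N=\{\om\in G:W^G_\om>cN\}$. By Kac's formula $\int_GW^G\,dm=\Wb$, so
\begin{equation}\label{eq:kac}
\int_{G_N}W^G\,dm\to0 .
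\end{equation}

\begin{theorem}\label{thm:B}
Assume (S), (D) and (D$^-$).
\begin{enumerate}
\item $R^-_N\ge A_N-o(1/N)$.
\item If $G$ is a regeneration set, then
\[
\int_{G_N}B^-_N\,dm-o(1/N)\le R^-_N-A_N\le R^+_N-A_N\le\int_{G_N}B^+_N\,dm+o(1/N).
\]
\item $R^\pm_N=A_N+o(1/N)$ in each of the following cases:
\begin{enumerate}
\item $v_N\le z<1$ for all $N$;
\item $W$ is bounded, $P_{\om,N}\ind\ge b$ for a constant $b>0$, and some regeneration set satisfies $m(G\cap\{\rho>n\})=o(n^{-2})$;
\item $W$ is bounded and $\sum_n\operatorname{ess\,sup}_\om\bt_\om(n)<\infty$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (2). Let $N$ be large. Constants $C$ do not depend on $N$, $n$ or $\om$.

\textbf{Step 1: Excursions.} We may take $\om\in G$. We may also let $n\to\infty$ along the visits to $G$, since the survival probability is monotone in $n$ and the ratio of consecutive visit times tends to $1$. For $0\le j\le n$ put $F_j=\mu_n(f_{j,n})$, so that $F_n=1$. If $j<k\le n$, then $F_j=\mu_n(P^{n-k}_{k,N}f_{j,k})$ lies between $F_k\inf f_{j,k}$ and $F_k\|f_{j,k}\|_\infty$. We use (G2) only through its consequence
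\begin{equation}\label{eq:G2'}
F_j\ge cF_k\quad\text{for admissible $(j,k)$ with $k\le n$.}
\end{equation}

The visits to $G$ divide $[0,n)$ into excursions. Call an excursion, and each time in it, \emph{heavy} if it starts in $G_N$, and \emph{light} otherwise. The endpoints of a light excursion form an admissible pair. If $F_0=0$ for some $n$, then $R^\pm_N=\infty$ and $B^+_N=\infty$ on some heavy excursion. For typical $\om$ this forces $\int_{G_N}B^+_N\,dm=\infty$, and (2) holds. So assume $F_0>0$, and put $\ell_j=\log(F_{j+1}/F_j)\ge0$. Then $-\log F_0=\sum_{j<n}\ell_j$.

The sum of $\ell_j$ over a heavy excursion lies between the values of $B^-_N$ and $B^+_N$ at its starting point. By Birkhoff's theorem, these excursions account for the two integrals in (2). By \eqref{eq:kac}, the heavy times contribute $o(1/N)$ to $A_N=\lim_n\frac1n\sum_{j<n}a_j$. It remains to prove
\begin{equation}\label{eq:goal}
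\limsup_n\frac1n\sum_{j<n,\ j\text{ light}}|\ell_j-a_j|=o(1/N).
\end{equation}

\textbf{Step 2: A bound valid on every interval.} We claim that for every interval $I\subset[0,n)$,
\begin{equation}\label{eq:crude}
\sum_{j\in I,\ j\text{ light}}|\ell_j-a_j|\le C\Big(1+\frac1N\sum_{j\in I}W_j\Big).
\end{equation}
Let $j_1$ be the first light time in $I$, and let $k_1\le n$ be maximal with $(j_1,k_1)$ admissible. Let $j_2$ be the first light time in $I$ with $j_2\ge k_1$, and continue in this way up to $(j_r,k_r)$. The intervals $[j_i,k_i)$ cover the light times in $I$. By \eqref{eq:G2'}, the sum of $\ell_j$ over each is at most $\log(1/c)$. For $i\le r-2$, the pair $(j_i,k_{i+1})$ is not admissible and $k_{i+1}\le j_{i+2}$. So the sum of $W_j$ over $[j_i,j_{i+2})\subset I$ exceeds $cN$. Each time belongs to at most two of these intervals, so $(r-2)cN\le2\sum_IW_j$. Together with $a_j\le W_j/N$, this proves \eqref{eq:crude}.

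\textbf{Step 3: A better bound on most intervals.} Put $q=\lfloor cN/(3\Wb)\rfloor$. Let $\Om_N$ be the set of $\om$ for which $\sum_{0\le j<2q}W_j\le cN$ and at least $m(G)q/2$ of the times in $[q,2q)$ are visits to $G$. By Birkhoff's theorem, $m(\Om_N)\to1$.

Suppose that $0\le p\le n-2N$, $\sg^p\om\in\Om_N$ and $p\le j<p+q$. For every visit $k\in[p+q,p+2q)$ to $G$, the pair $(j,k)$ is admissible. By the definition of $\gamma$, one of these visits has $\bt_j(k-j)\le2\gamma_j/(m(G)q)$. Then \eqref{eq:basic} and \eqref{eq:G2'} give
\[
\ell_j\le\frac{F_{j+1}-F_j}{F_j}\le\frac{\Dl_j+\bt_j(k-j)}c .
\]
Thus $N(\ell_j+a_j)\le V_j$, where $V=C(W+\gamma)\in L^1(m)$.

Next take the admissible pair $(j,k')$ that attains $E_N(\sg^j\om)$, and note that $k'\le j+N\le n$. We obtain
\[
|(1-a_j)F_{j+1}-F_j|\le\frac{E_N(\sg^j\om)}NF_{k'}\le\frac{E_N(\sg^j\om)}{cN}F_{j+1}.
\]
Divide by $F_{j+1}$ and use $|\ell_j-(1-e^{-\ell_j})|\le\ell_j^2$. This gives
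\begin{equation}\label{eq:fine}
N|\ell_j-a_j|\le e_N(\sg^j\om),\qquad e_N:=\min\{V,\ E_N/c+V^2/N\}.
\end{equation}
By Lemma~\ref{lem:Linf} and dominated convergence, $\int e_N\,dm\to0$.

\textbf{Step 4: Averaging.} Each $j\in[0,n)$ lies in exactly $q$ of the intervals $[p,p+q)\cap[0,n)$, $-q<p<n$. Use \eqref{eq:fine} on the intervals covered by Step 3, and \eqref{eq:crude} on all others. There are at most $3N$ values of $p$ outside $[0,n-2N]$. For fixed $N$ they contribute $o(n)$, because $\max_{j<n}W_j=o(n)$. By Birkhoff's theorem, the left side of \eqref{eq:goal} is at most
\[
\frac1N\int e_N\,dm+\frac Cq\int_{\Om\setminus\Om_N}\Big(1+\frac1q\sum_{0\le j<q}W\circ\sg^j\Big)dm .
\]
The last integral tends to $0$, since the averages converge in $L^1(m)$ and $m(\Om\setminus\Om_N)\to0$. This proves (2).

\textbf{Step 5: Proof of (3).} In each case we show that $\int_{G_N}B^+_N\,dm=o(1/N)$.

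In case (a), Lemma~\ref{lem:regen} provides $G$. On $G_N$, inequality \eqref{eq:jensen} gives
\[
B^+_N\le\frac{\tau(0)+W^G/N}{1-z}\le\frac{CW^G}N,
\]
and we apply \eqref{eq:kac}.

In case (b), $B^+_N\le\rho\log(1/b)$ and $G_N\subset\{\rho>cN/\|W\|_\infty\}$. The tail condition gives $\int_{G\cap\{\rho>x\}}\rho\,dm=o(1/x)$.

In case (c), take $W$ constant, $G=\Om$ and $c=1/8$. Then (G1) holds and $G_N=\emptyset$ for large $N$, so it suffices to check \eqref{eq:G2'}. We argue as in the proof of the Lov\'asz local lemma \cite{EL}. Let $k=\lfloor N/(8W)\rfloor$. For large $N$ we have $\operatorname{ess\,sup}_\om\bt_\om(k)\le W/N$, as this sequence is monotone and summable. Put $F_i=1$ for $i>n$. We prove $F_j\ge(1-4W/N)F_{j+1}$ by downward induction on $j$. By \eqref{eq:basic}, $F_{j+1}-F_j\le(2W/N)F_{j+k}$; if $j+k>n$, this follows from $F_{j+1}-F_j\le\Dl_j$. The induction hypothesis gives $F_{j+k}\le2F_{j+1}$, which completes the induction. An admissible pair has length at most $N/(8W)$, so \eqref{eq:G2'} follows.

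\textbf{Step 6: Proof of (1).} For $z<1$, the functions $zv_N$ satisfy (S), (D) and (D$^-$). Replacing $v_N$ by $zv_N$ does not increase the escape rate, and replaces $a_{\om,N}$ by a number that is at least $za_{\om,N}$. So (3a) gives $R^-_N\ge zA_N-o(1/N)$. Since $NA_N\le\Wb$, we may let $z\to1$.
\end{proof}

\section{Quenched extreme value law}

\subsection{Gumbel's law}

\begin{theorem}\label{thm:C}
Assume (S) and (D). For $m$-a.e.\ $\om$ and every $L>0$,
\[
\max_{0\le i\le n\le LN}\Big\|P^{n-i}_{\sg^i\om,N}\ind-\exp\Big(-\sum_{i\le j<n}a_{\sg^j\om,N}\Big)\Big\|_{L^1(\mu_{\sg^n\om})}\longrightarrow0 .
\]
Under (Q), the sum may be replaced by $(n-i)\Theta/N$.
\end{theorem}
\begin{proof}
Fix $\delta>0$ and put $k=\lceil\delta N\rceil$. Iterate the identity $f_{j,n}=(1-a_j)f_{j+1,n}-D_{\sg^j\om,N,n-j}$ from $j=i$ to $j=n-1$. Using the monotonicity of $\|D_n\|_1$ and the bound $\|D_n\|_1\le2\Dl_0$, we get
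\[
\Big\|f_{i,n}-\prod_{i\le j<n}(1-a_j)\Big\|_1\le\sum_{0\le j<LN}\|D_{\sg^j\om,N,k}\|_1+\frac2N\sum_{\max(n-k,0)\le j<n}W_j .
\]
The functions $e_N(\om)=N\|D_{\om,N,k}\|_1$ are bounded by $2W$. By Lemmas~\ref{lem:maker} and~\ref{lem:L1}, the first sum has upper limit at most $2L\delta\Wb^2$. By Birkhoff's theorem, the maximum of the second term over $n\le LN$ has upper limit at most $2\delta\Wb$. Let $\delta\to0$. Moreover,
\[
\Big|\prod_{i\le j<n}(1-a_j)-\prod_{i\le j<n}e^{-a_j}\Big|\le\frac1{N^2}\sum_{0\le j<LN}W_j^2\longrightarrow0,
\]
because $\max_{j<LN}W_j=o(N)$. This proves the first claim.

Under (Q), Lemma~\ref{lem:maker} and \eqref{eq:theta} give $\frac1N\sum_{0\le j<LN}|Na_j-\vartheta_j|\to0$. Birkhoff's theorem for $\vartheta$ completes the proof.
\end{proof}

\subsection{Hitting time statistics}

\begin{corollary}\label{cor:hit}
Let holes $H_{\om,N}$ satisfy (S), (D) and (Q). For $m$-a.e.\ $\om$:
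\begin{enumerate}
\item $\mu_\om(X_{\om,\lfloor sN\rfloor-1,N})\to e^{-s\Theta}$ for every $s>0$. The same holds for any probability measure $f\mu_\om$ with $\|P^k_\om f-\ind\|_1\to0$.
\item Suppose that $z\ind_{H_N}$ satisfies (Q) for every $z\in(0,1]$, and let $\Theta(z)$ be the corresponding constant. Under $\mu_\om$, the processes
\[
Z_N(s)=\sum_{0\le j<\lfloor sN\rfloor}\ind_{H_{\sg^j\om,N}}\circ T^j_\om
\]
converge in finite-dimensional distributions to a compound Poisson process $Z$ with $\mathbb E(1-z)^{Z(s)}=e^{-s\Theta(z)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first claim follows by integrating Theorem~\ref{thm:C}. For $n\ge k$,
\[
|\mu_\om((f-1)\ind_{X_{\om,n-1,N}})|\le\sum_{0\le j<k}\mu_\om(|f-1|\hat v_j)+\|P^k_\om f-\ind\|_1 .
\]
Let $N\to\infty$ and then $k\to\infty$ to finish (1).

For (2), fix $0=s_0<\dots<s_r$ and rational $z_1,\dots,z_r\in(0,1]$. The expectation of $\prod_i(1-z_i)^{Z_N(s_i)-Z_N(s_{i-1})}$ is the integral of the function obtained from $\ind$ by applying the cocycle for $z_i\ind_{H_N}$ during the $i$th time interval, for $i=1,\dots,r$. These operators contract $L^1$. Applying Theorem~\ref{thm:C} $r$ times shows that the expectation tends to $\prod_ie^{-(s_i-s_{i-1})\Theta(z_i)}$. The means of $Z_N(s)$ are bounded in $N$, so the laws are tight. They therefore converge, and the limit has stationary independent increments with values in $\{0,1,\dots\}$. Such a process is compound Poisson \cite[Section XII.2]{Feller}.
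\end{proof}

\subsection{The relationship with the spectral hypotheses}
If the spectral decomposition of the open cocycle is known, summability is not needed. The next result removes all the uniformity from \cite[Theorem B]{AFGTV}.

\begin{proposition}\label{prop:primes}
Consider a random open system satisfying conditions (C1)--(C8) of \cite{AFGTV}, along a sequence of holes with (S) and $N\Dl_{\om,N}\to t_\om>0$. Then $\mu_\om(X_{\om,N-1,N})\to\exp(-\int t\,\theta\,dm)$ for $m$-a.e.\ $\om$.
\end{proposition}
\begin{proof}
We use three facts from \cite[Section 4]{AFGTV}, written in our normalisation.
\begin{itemize}
\item By (C2), (C5) and (C7), there are densities $\psi_{\om,N}\ge0$ with $\mu_\om(\psi_{\om,N})=1$, $P_{\om,N}\psi_{\om,N}=\lm_{\om,N}\psi_{\sg\om,N}$ and $M_\om:=\sup_N\|\psi_{\om,N}\|_\infty<\infty$.
\item By Theorem 4.6 there, $N(1-\lm_{\om,N})\to y_\om:=t_\om\theta_\om$.
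\item Put $S_j=\lm_0\cdots\lm_{j-1}$. By (C4) and Lemma 4.5 there, $\mu_\om(X_{\om,N-1,N})/S_N\to1$.
\end{itemize}
Since $S_j=\mu_\om(\psi_{\om,N}\ind_{X_{\om,j-1,N}})$, we have $S_j(1-\lm_j)=S_j-S_{j+1}\le M_\om\Dl_j$. The constant here belongs to the initial fibre, not to $\sg^j\om$. Also $0\le y\le W$. Hence
\[
|S_{j+1}-(1-y_j/N)S_j|\le\frac{M_\om+1}N\min\big\{|N(1-\lm_j)-y_j|,\ W_j\big\}.
\]
By Lemma~\ref{lem:maker}, the sum of the right side over $0\le j<N$ tends to $0$. As $\max_{j<N}y_j=o(N)$, it follows that $S_N-\prod_{j<N}(1-y_j/N)\to0$, and the product tends to $\exp(-\int y\,dm)$.
\end{proof}
By (C4), the argument of Corollary~\ref{cor:hit}(1) gives the same limit for the conformal measure.

\section{Random interval maps}\label{sec:interval}

Let each $T_\om:[0,1]\to[0,1]$ have finitely many continuous strictly monotone branches, and let $\cL_\om f(x)=\sum_{T_\om y=x}g_\om(y)f(y)$. Write $g^{(n)}_\om$ for the weight of $\cL^n_\om$, and put $\cL_{\om,N}f=\cL_\om(f\ind_{H^c_{\om,N}})$. We assume the following about the closed system.
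\begin{itemize}
\item[(I)] The measures $\mu_\om=\varphi_\om\nu_\om$ are non-atomic and fully supported, $\varphi_\om\in\mathrm{BV}$ and $\inf\varphi_\om>0$. There are $\kappa<1$ and a measurable finite $C_\om$ such that, for $f\in\mathrm{BV}$, $n\ge1$ and $p\in\{0,-n\}$,
\[
\|P^n_{\sg^p\om}f-\mu_{\sg^p\om}(f)\|_\infty\le C_\om\kappa^n(\var f+\|f\|_\infty).
\]
\end{itemize}
Condition (I) is proved in \cite{RWCS} (see Theorems 2.19--2.21 there) for every random weighted covering system, following Buzzi's work \cite{Buzzi} on the weight $1/|T'_\om|$. The hypotheses of those results involve only covering, contraction of the potential on average, and logarithmic integrability.

\begin{theorem}\label{thm:interval}
Assume (I) and (S). Let $H_{\om,N}$ be a union of at most $h_\om$ intervals, where $1\le h_\om<\infty$.
\begin{enumerate}
\item Condition (D) holds. So Theorem~\ref{thm:C} applies, and under (Q) the Gumbel law holds for both $\mu_\om$ and $\nu_\om$.
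\item If $\log h\in L^1(m)$, then (D$^-$) holds.
\item Suppose in addition that, for some $n'$ and $N_0$, the integral $\int\log Y^{(n')}\,dm$ is well defined and positive, where
\[
Y^{(n)}_\om=\inf_{N\ge N_0}\frac{\inf\cL^n_{\om,N}\ind}{\|g^{(n)}_\om\|_\infty}.
\]
Then a regeneration set exists, so Theorems~\ref{thm:A} and~\ref{thm:B}(2) apply.
\end{enumerate}
\end{theorem}
The condition in (3) is an averaged form of (E8) in \cite{AFGTV}, which requires $Y^{(n')}>9$ almost everywhere.

\begin{proof}
Each $v^A$ is the indicator of a union of intervals whose number is bounded in $N$. This gives (D). For $\nu_\om$, use $f=1/\varphi_\om\in\mathrm{BV}$ in Corollary~\ref{cor:hit}. Part (2) follows from $\bt_{\sg^{-n}\om}(n)\le3C_\om\kappa^nh_{\sg^{-n}\om}$, since $h$ grows subexponentially along orbits.

For (3) we verify \eqref{eq:R}. Let $\hat g^{(n)}_\om$ be the weight of $P^n_\om$. Applying (I) to indicators of short intervals gives $\|\hat g^{(i)}_{\sg^{-i}\om}\|_\infty\le3C_\om\kappa^i$. Fix $j>K$. For large $N$, each interval of $H_{\sg^{-j}\om,N}$ meets at most two branches of $T^j_{\sg^{-j}\om}$, because its measure tends to $0$. Thus
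\[
P^j_{-j}v_{-j}\le2h_{-j}\|\hat g^{(j)}_{-j}\|_\infty\le6h_{-j}C_{-K}\kappa^{j-K}\|\hat g^{(K)}_{-K}\|_\infty .
\]
Put $\Gamma_\om=6C_\om\sum_{i\ge1}\kappa^ih_{\sg^{-i}\om}$ and $\Phi_\om=\sup\varphi_\om/\inf\varphi_\om$. For $N\ge N_0$ we have $\inf f_{-K,0}\ge\|\hat g^{(K)}_{-K}\|_\infty Y^{(K)}_{-K}/(\Phi_0\Phi_{-K})$. So \eqref{eq:basic} gives, for every $k>K$,
\[
\liminf_N\inf f_{-k,0}\ge\|\hat g^{(K)}_{-K}\|_\infty\Big(\frac{Y^{(K)}_{-K}}{\Phi_0\Phi_{-K}}-\Gamma_{-K}\Big).
\]
The sequence $Y^{(n)}$ is supermultiplicative. By Birkhoff's theorem for $\sg^{-n'}$, on a set of positive measure $Y^{(K)}_{-K}\to\infty$ along the multiples $K$ of $n'$. By Poincar\'e recurrence, $\Gamma_{-K}\Phi_{-K}$ is bounded along a subsequence of these. Hence the right side is positive for some $K$. Since $f_{-k,0}$ decreases in $k$, this proves \eqref{eq:R}.
\end{proof}

For absolutely continuous measures, (Q) need not be assumed. We use one-sided points $\xi=x^\pm$, on which the maps act in the obvious way. Functions and derivatives are evaluated at $\xi$ by one-sided limits.

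\begin{proposition}\label{prop:formula}
In Theorem~\ref{thm:interval}, let $\nu_\om$ be Lebesgue measure. Suppose that each branch extends to a $C^1$ map with non-vanishing derivative on the closed interval. Let $H_{\om,N}$ consist of the one-sided neighbourhoods of length $(r_\om(\xi)+o(1))/N$ of the points $\xi$ in a finite random set $Z_\om$, and put $r_\om=0$ outside $Z_\om$. Then (Q) holds for $z\ind_{H_N}$, for every $z\in(0,1]$. For $z=1$,
\[
\Theta=\int_\Om\sum_{\xi\in Z_\om}\varphi_\om(\xi)\Big(r_\om(\xi)-\sup_{k\ge1}\frac{r_{\sg^k\om}(T^k_\om\xi)}{|(T^k_\om)'(\xi)|}\Big)_+dm(\om).
\]
\end{proposition}
\begin{proof}
The map $T^k_\om$ sends the point at distance $s/N$ from $\xi$ to the point at distance $(s|(T^k_\om)'(\xi)|+o(1))/N$ from $T^k_\om\xi$. Put $s_k=r_{\sg^k\om}(T^k_\om\xi)/|(T^k_\om)'(\xi)|$ for $k\ge0$. For large $N$, the image lies in $H_{\sg^k\om,N}$ if $0<s<s_k$, and outside it if $s>s_k$. By dominated convergence in $s$,
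\[
Na^{(K)}_{\om,N}\to\sum_{\xi\in Z_\om}\varphi_\om(\xi)\int_0^{s_0}z\prod_{k=1}^K(1-z\ind_{\{s<s_k\}})\,ds .
\]
This is (Q). Set $z=1$, let $K\to\infty$ and use \eqref{eq:aK}.
\end{proof}

\begin{remark}
For Lebesgue-preserving maps and holes centred at a common fixed point $x_0$, the integrand is $\big(t_\om-\sup_kt_{\sg^k\om}/|(T^k_\om)'(x_0)|\big)_+$. Example 1 of \cite{AFGTV} keeps only $k=1$. The two formulae agree when $t_{\sg\om}\le|T'_\om(x_0)|t_\om$ a.e. Otherwise an orbit may miss a small hole and land in a later, larger one, so the terms $k\ge2$ can contribute.
\end{remark}

\section{Examples}\label{sec:examples}

Examples 1--4 use finitely branched Lebesgue-preserving maps of the circle, and holes that are arcs. They satisfy $\var(P_\om f)\le c_\om\var f$ with $\int\log c_\om\,dm<0$, where $\var$ is the variation around the circle. Since $\|f-\int f\|_\infty\le\frac12\var f$, conditions (I), (D) and (D$^-$) hold, and $\bt_\om(n)\le c_0\cdots c_{n-1}$.

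\subsection{Example 1: A Gumbel law with infinite escape rate}
Choose the maps independently, equal to the identity or the doubling map with probability $1/2$ each. Let the holes be arcs of length $1/N$ with independent uniformly distributed centres. Almost surely no centre is mapped to a later centre. So $\Theta=1$ by Proposition~\ref{prop:formula}, and $\mu_\om(X_{\om,N-1,N})\to e^{-1}$.

However, for each $N$ there is almost surely a run of identity maps whose holes cover the circle. Hence $P^n_{\om,N}=0$ for large $n$, and $R^\pm_N=\infty$. The open cocycle has no non-zero multipliers, so the spectral hypotheses of \cite{AFGTV} fail for every $N$.

\subsection{Example 2: The threshold for the escape rate}
Take an i.i.d.\ bi-infinite sequence of integers $M\ge2$ with finite mean. Let $\sg$ be the tower of height $3M$ over its shift, and let $G$ be the base, so that $\rho=3M$. Let $N\ge2$.

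In a column with parameter $M$, divide the circle into cells $J_l=[l/M,(l+1)/M)$. On the lowest $2M$ floors, let $l$ run cyclically through $1,\dots,M-1$. The map is the identity outside $J_0\cup J_l$. It sends the first half of each of $J_0$ and $J_l$ onto $J_0$, and the second half onto $J_l$, with slope $2$. The hole is the initial subarc of $J_l$ of length $\min(1/N,1/M)$. On the top $M$ floors, the map is $x\mapsto576x$ and the hole is $[0,1/N)$.

On the lower floors we may take $c_\om=3$, since at most four new jumps appear, each of size at most $\frac12\var f$. On the top floors $c_\om=1/576$. We have $W=t=1$ and $P_{\om,N}\ind\ge1/2$, and (Q) holds by Proposition~\ref{prop:formula}. Among the $n$ steps preceding a visit to $G$, at least $n/3$ are on top floors. So $\bt_{\sg^{-n}\om}(n)\le(9/576)^{n/3}=4^{-n}$ on $G$. By \eqref{eq:basic}, $G$ is a regeneration set with $c=1/3$.

Suppose that $M\ge N$. On the lower floors the hole is then all of $J_l$, and the map is injective outside it. A point outside $J_0$ stays fixed until its cell becomes the hole, which happens within $M-1$ steps. So an orbit that survives the lower floors lies in $J_0$ during the first $M$ steps. It follows that $\|f_{0,2M}\|_\infty\le2^{-M}$, and $B^-_N\ge M\log2$. Theorem~\ref{thm:B}(2) gives
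\[
R^-_N\ge A_N+N\log2\cdot m(G\cap\{\rho\ge3N\})-o(1/N).
\]
Combining this with Theorem~\ref{thm:B}(3b), we find that for every law of $M$,
\[
NR^\pm_N\to\Theta\quad\Longleftrightarrow\quad m(G\cap\{\rho>n\})=o(n^{-2}).
\]
If the tail is of order $n^{-1-p}$ with $0<p<1$, then $R^-_N$ is at least of order $N^{-p}$. Theorems~\ref{thm:A} and~\ref{thm:C} hold for every law of $M$.

\subsection{Example 3: Regeneration cannot be dropped from Theorem A}
Take the doubling map with $H_N=[\frac12,\frac12+\frac1N)$, $N\ge2$. The positive functional $\zeta(f)=f(0^+)$ on $\mathrm{BV}$ satisfies $\zeta\circ P_{\om,N}=\frac12\zeta$ for every $N$. Its multiplier does not even tend to $1$.

\subsection{Example 4: No non-integrable bound suffices in (S)}
Let $Y\circ\sg^j$ be i.i.d.\ positive integers with any law of infinite mean, and take the doubling map. Let $H_{\om,N}$ be the whole circle if $N\le Y_\om$, and $[0,1/N)$ otherwise. The holes are nested, (D) and (Q) hold with $\Theta=1/2$, and $\sup_NN\Dl_{\om,N}=Y_\om$. By the Borel--Cantelli lemma, almost surely $Y_{\sg^{N-1}\om}\ge N$ for infinitely many $N$. For these $N$ we have $X_{\om,N-1,N}=\emptyset$, so the Gumbel law fails.

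\subsection{Example 5: No non-summable rate suffices in (D)}
Let $\alpha(n)>0$ be non-increasing with $\sum_n\alpha(n)=\infty$. Let $\Om$ be a single point, and let $T$ be the shift on sequences $(x_0,x_1,\dots)$ of independent uniform variables in $[0,1]$.

For each $i$, choose a probability vector $(\pi_k)_{1\le k\le L}$, $L=L_i$, with $\pi_k\le\min(\alpha(k),1/i)$. Choose $N=N_i$, increasing in $i$, with $(L+1)/N\le\min(\alpha(3L),1/i)$. Let $l(x_0)$ be a function of $x_0$ with law $\pi$, and put
\[
E=\{x:x_0\le1/N\text{ and }x_1,\dots,x_L>1/N\},\qquad H_N=E\cup\{x:T^{l(x_0)}x\in E\}.
\]
The two parts of $H_N$ are disjoint and have equal measure. Hence $N\Dl_N\le2$ and $N\Dl_N\to2$.

The operator $P^n$ is conditional expectation given $x_n,x_{n+1},\dots$, and visits to $E$ are more than $L$ steps apart. So for $n\ge1$,
\[
P^n\ind_{H_N}\le\frac{L+1}N+\max_{k\ge n}\pi_k .
\]
The right side is at most $2/i$, which gives (Q) with $\theta=1$ and $\Theta=2$. For $n\le3L$ it is also at most $2\alpha(n)$. If $A\subset\{1,\dots,K\}$, then $0\le v^A\le\ind_{H_N}$, and $v^A$ depends only on $x_0,\dots,x_{2L+K}$. It follows that $\bt^{(K)}(n)\le2^{K+1}\alpha(n)$ for $n>3K$.

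Thus all the hypotheses of Corollary~\ref{cor:hit}(1) hold, except that the rate is $O(\alpha(n))$. Yet a sequence with $x_j>1/N$ for all $j<N+L$ avoids $H_N$ for $N$ steps. Therefore
\[
\liminf_N\mu(X_{N-1,N})\ge e^{-1}>e^{-\Theta}.
\]

\end{document}
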